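\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Chebyshev polynomials equioscillate along analytic arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the equioscillation of Chebyshev polynomials persists in the complex plane. Let a compact set contain an analytic arc which is exposed on both sides, the rest of the set being arbitrary. Along this arc, all but boundedly many local maxima of $|T_n|$ are exactly equal to the norm of $T_n$, and they are distributed according to equilibrium measure. On a union of $\ell$ disjoint analytic arcs there are between $n+1$ and $n+\ell$ extremal points for large $n$, just as on $\ell$ real intervals. The proofs rest on an identity of Pell type, which represents $T_n$ locally, without error term, as a convex combination of two unimodular waves. The same identity gives local scaling limits, exponentially accurate uniform asymptotics on a Jordan arc, and the distribution of zeros and extremal points for a vanishing weight.
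\end{abstract}

\maketitle

\section{Introduction}

Let $\sfE\subset\C$ be a compact set of positive logarithmic capacity, with equilibrium measure $\omega$. Let $w:\sfE\to[0,\infty)$ be a continuous weight satisfying Szeg\H{o}'s condition
\begin{equation}\label{eq:szego}
\int\log w\,d\omega>-\infty .
\end{equation}
These assumptions are in force throughout, and the reader may keep $w=1$ in mind. The weighted Chebyshev polynomial $T_n$ is the monic polynomial of degree $n$ for which $t_n=\max_{\sfE}w|T_n|$ is smallest. We write
\[
P_n=T_n/t_n,\qquad X_n=\{z\in\sfE: w(z)|P_n(z)|=1\},
\]
and call the elements of $X_n$ the \emph{extremal points}.

For real sets, the theory rests on the alternation theorem, see \cite{csz17,sy93}. If $\sfE$ consists of $\ell$ intervals and $w=1$, it has the following three consequences. Every local maximum of $|T_n|$ in the interior of $\sfE$ is an extremal point. The number of extremal points lies between $n+1$ and $n+\ell$. Finally, $P_n$ is the cosine of a real analytic phase in the interior of $\sfE$.

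The alternation theorem is a statement about signs, and it does not hold in the plane. Complex Chebyshev polynomials are therefore usually studied by comparing their norms with those of trial polynomials. This is the approach of Widom \cite{widom69} for systems of curves, and of Buchecker, Eichinger, Rubin and Wennman \cite{berw26} in their recent solution of the case of one analytic arc. It requires good control of the whole set, and its conclusions carry error terms. Here we prove that each of the three exact statements above has a counterpart in the plane. Two of these counterparts need only local hypotheses.

We denote the unit disk by $\D$, its upper and lower halves by $\D_\pm$, and the unit circle by $\T$. The component of $\widehat\C\setminus\sfE$ containing $\infty$ is $\Omega$. Its Green function is
\[
g(z)=\int\log|z-\zeta|\,d\omega(\zeta)-\log\Capa(\sfE).
\]
This function is non-negative and subharmonic in $\C$, and vanishes outside $\overline\Omega$.

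\subsection{Equioscillation away from the real line}

A \emph{chart} consists of a conformal map $\gamma:\D\to\C$ and a zero free holomorphic function $h$ on $\D$ such that
\[
\gamma^{-1}(\sfE)=(-1,1),\qquad \gamma(\D_+)\subset\Omega,\qquad w\circ\gamma=|h|\ \text{ on }(-1,1).
\]
The points of $\gamma((-1,1))$ are called \emph{analytic}. They are \emph{two-sided} if also $\gamma(\D_-)\subset\Omega$, and \emph{one-sided} otherwise. Thus, near an analytic point, $\sfE$ is an analytic arc and $w$ is positive and real analytic.

\begin{theorem}\label{thm:alternation}
Let $J\subset\sfE$ be a compact arc of two-sided analytic points.
\begin{enumerate}
\item[(a)] There is a number $N$ such that, for all large $n$, all but at most $N$ of the local maxima of $w|T_n|$ in $J$ are extremal points.
\item[(b)] We have $\#(X_n\cap J)/n\to\omega(J)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

No assumption is made about the rest of $\sfE$. It may be fractal or have infinitely many components, and no information on $t_n$ beyond its $n$th root is used. Part (b) should be compared with work on complex best approximation by Kro\'{o} and Saff \cite{ks88} and by Blatt, Saff and Totik \cite{bst89}. These papers treat general continuous functions, and obtain density of the extremal points and equidistribution of suitable subsets of them along subsequences.

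When the whole set is analytic, the count is the same as on the real line. By an analytic Jordan arc we mean the image of $[-1,1]$ under a map which is conformal in a neighbourhood of $[-1,1]$.

\begin{theorem}\label{thm:count}
Let $\sfE$ be a union of $\ell$ disjoint analytic Jordan arcs, and let $w$ be positive and real analytic on $\sfE$. Then, for all large $n$,
\[
n+1\le \#X_n\le n+\ell .
\]
\end{theorem}

The upper bound is attained when $w=1$, $\ell$ divides $n$, and $\sfE\subset\R$ is the preimage of $[-1,1]$ under a polynomial of degree $\ell$.

\subsection{What replaces the cosine}

Fix a chart. By the reflection principle there are holomorphic functions $\vartheta_\pm$ on $\D$, real on $(-1,1)$, such that
\[
g\circ\gamma=\pm\Im\vartheta_\pm\quad\text{on }\D_\pm .
\]
The functions $\vartheta'_\pm/2\pi$ are the densities of harmonic measure on the two sides of the arc, and their sum is the density of $\omega$. On $(-1,1)$ we have $\vartheta_+'>0$. We have $\vartheta_-'>0$ in the two-sided case and $\vartheta_-'=0$ in the one-sided case.

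\begin{theorem}\label{thm:waves}
Fix a chart. Every sequence of degrees has a subsequence for which there is a set $Z\subset(-1,1)$, without limit points in $(-1,1)$, with the following property. Each $x_0\in(-1,1)\setminus Z$ is the centre of a disk $D$ on which, for large $n$ in the subsequence,
\begin{equation}\label{eq:waves}
h\cdot(P_n\circ\gamma)=p_nU_n+q_nV_n,\qquad p_n+q_n=1.
\end{equation}
Here $p_n,q_n,U_n$ are holomorphic, $V_n$ is meromorphic, and
\[
p_n,q_n\ge0,\qquad |U_n|=|V_n|=1\qquad\text{on }D\cap\R .
\]
Uniformly on $D$, we have $p_n\to p$, $q_n\to q$ and $U_n'/(nU_n)\to-i\vartheta_+'$, where $p$ is zero free. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] $q$ is zero free, $V_n$ is holomorphic, and $V_n'/(nV_n)\to i\vartheta_-'$ uniformly on $D$.
\item[(ii)] The arc is one-sided and $q\equiv0$.
\end{enumerate}
\end{theorem}

We stress that \eqref{eq:waves} is an identity, valid on a disk which does not depend on $n$. It determines the behaviour of $T_n$ on the scale $1/n$.

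\begin{corollary}\label{cor:limit}
In the setting of Theorem \ref{thm:waves}, let $x_n\to x_0$ be real. In case \textup{(i)} assume that $\gamma(x_n)\in X_n$. Then, locally uniformly for $\xi\in\C$,
\[
\frac{T_n(\gamma(x_n+\xi/n))}{T_n(\gamma(x_n))}\longrightarrow
p(x_0)e^{-i\vartheta_+'(x_0)\xi}+q(x_0)e^{i\vartheta_-'(x_0)\xi}.
\]
\end{corollary}

In case (i), Hurwitz's theorem shows that the zeros of $T_n\circ\gamma$ near $x_n$ are
\[
x_n+\frac{(2k+1)\pi-i\log(p(x_0)/q(x_0))+o(1)}{n(\vartheta_+'(x_0)+\vartheta_-'(x_0))},\qquad k\in\mathbb Z\text{ fixed}.
\]
For real sets, where $p=q=1/2$, the cosine limit is due to Lubinsky \cite{lubinsky} and holds without exceptional points. Limits at the edges of real sets are studied in \cite{be26}. Both works rely on the alternation theorem.

For connected piecewise analytic sets the limit is explicit. By a \emph{graph} we mean a finite union of Jordan arcs which meet only at endpoints. The next result covers trees, polygons and connected lemniscates, and it allows the weight to vanish at finitely many points.

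\begin{theorem}\label{thm:graph}
Let $\sfE$ be a connected graph, all but finitely many points of which are analytic. Then Theorem \ref{thm:alternation} holds with $N=0$, and Theorem \ref{thm:waves} holds along the full sequence of degrees with
\[
Z=\emptyset,\qquad p=\frac{\vartheta_+'}{\vartheta_+'+\vartheta_-'} .
\]
\end{theorem}

If $\sfE$ is connected, let $\Phi$ be the conformal map of $\Omega$ onto $\{|u|>1\}$ with $\Phi(z)\sim z/\Capa(\sfE)$ at infinity. For a single arc, subscripts $\pm$ denote boundary values on the two sides.

\begin{theorem}\label{thm:arc}
Let $\ell=1$ in Theorem \ref{thm:count}. Let $G$ be the outer function in $\Omega$ with $G(\infty)>0$ and $w|G_\pm|=|\Phi'_\pm|/(|\Phi_+'|+|\Phi_-'|)$. Then there is a $c>0$ such that
\[
\frac{t_n}{\Capa(\sfE)^n}=\frac1{G(\infty)}+O(e^{-cn}),\qquad
P_n=G_+\Phi_+^n+G_-\Phi_-^n+O(e^{-cn}),
\]
the second formula holding uniformly on $\sfE$.
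\end{theorem}

Two-term formulas of this shape go back to \cite{widom69}. For $w=1$, the limit $1/G(\infty)$ was established in \cite{berw26}, together with the second formula in $L^2$ with error $O(n^{-1}\log n)$. The uniformity and the exponential rate are new.

\subsection{Vanishing weights}

Theorem \ref{thm:alternation}(b) fails on one-sided arcs in general. For $w=1$, every point of a circle is extremal, and an ellipse carries $2n$ extremal points. One zero of the weight is enough to restore the conclusion.

\begin{theorem}\label{thm:vanishing}
Let $\sfE$ be a Jordan curve which is analytic near a point $z_0$. Suppose that $w=|z-z_0|^sw_0$ near $z_0$, where $s>0$ and $w_0$ is positive and real analytic. Then the normalised zero counting measures of $T_n$ converge weak-star to $\omega$. Moreover, $\#(X_n\cap J)/n\to\omega(J)$ for every compact arc $J$ of analytic points.
\end{theorem}

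The weight $|z-1|^s$ on $\T$ was studied by Lachance, Saff and Varga \cite{lsv79} for integer $s$, and by Bergman and Rubin \cite{br23} for all $s>0$. For this weight the statement about zeros is \cite[Conjecture 1]{br23}, which is proved there for $s=1$. Both papers use reflection in the circle to reach a problem with real structure. That idea was the starting point of the present work.

\subsection{Outline}

In Section \ref{sec:pell} we reflect both $P_n$ and the solution of the dual extremal problem in the arc. This gives the identity on which the article is based, and from it we derive Theorem \ref{thm:waves}. Theorems \ref{thm:alternation} and \ref{thm:count} are proved in Section \ref{sec:extremal}, and Theorems \ref{thm:graph}--\ref{thm:vanishing} in Section \ref{sec:connected}. Section \ref{sec:conclusion} discusses what remains open.

\section{A Pell type identity along analytic arcs}\label{sec:pell}

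The letters $c,K$ denote positive constants independent of $n$, and \emph{exponentially small} means $O(e^{-cn})$. We often use the following compactness theorem \cite[Theorem 4.1.9]{hormander}. A sequence of subharmonic functions $u_n$ on a domain, locally bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $u$. In the latter case Hartogs' lemma holds along the subsequence: $\limsup_n\max_{\sfK}(u_n-f)\le\max_{\sfK}(u-f)$ whenever $\sfK$ is compact and $f\in C(\sfK)$.

\subsection{The dual problem}

The first lemma is the classical Kolmogorov criterion in the form given by Rivlin and Shapiro \cite{rs61}.

\begin{lemma}\label{lem:dual}
There is a probability measure $\mu_n$, supported on a finite subset of $X_n$, such that $\int (Q/P_n)\,d\mu_n=0$ for every polynomial $Q$ of degree less than $n$.
\end{lemma}

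\begin{proof}
Otherwise $0$ lies outside the convex hull of the compact set
$\{(z^k/P_n(z))_{k=0}^{n-1}:z\in X_n\}\subset\C^n$. By separation, there is a $Q$ of degree less than $n$ with $\Re(Q/P_n)>0$ on $X_n$. Then $\max_\sfE w|P_n-\varepsilon Q|<1$ for small $\varepsilon>0$, which contradicts the minimality of $t_n$.
\end{proof}

Fix such a measure for every $n$ and define the rational functions
\[
\cM_n(z)=\int\frac{d\mu_n(\zeta)}{z-\zeta},\qquad
\cR_n(z)=\int\frac{d\mu_n(\zeta)}{P_n(\zeta)(z-\zeta)} .
\]
In the language of orthogonal polynomials, $\cR_n$ is the function of the second kind for the measure $w^2\mu_n$. Applying Lemma \ref{lem:dual} to $(Q(z)-Q(\zeta))/(z-\zeta)$ gives
\begin{equation}\label{eq:QR}
Q(z)\cR_n(z)=\int\frac{Q(\zeta)\,d\mu_n(\zeta)}{P_n(\zeta)(z-\zeta)},\qquad \deg Q\le n.
\end{equation}
In particular,
\begin{equation}\label{eq:PR}
P_n\cR_n=\cM_n,\qquad \cR_n(z)\sim t_nz^{-n-1}\quad(z\to\infty).
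\end{equation}
Since $1/|P_n|=w$ on $X_n$, we also have
\begin{equation}\label{eq:trivial}
|\cM_n(z)|+|\cR_n(z)|\le K/\dist(z,\sfE).
\end{equation}

\emph{From now on, $n$ runs through a sequence along which $\mu_n$ converges weak-star to a measure $\mu$.} Every sequence of degrees has such a subsequence. Hence a bound or a limit which holds along all such sequences holds along the full sequence. We write $\cM$ for the Cauchy transform of $\mu$, so that $\cM_n\to\cM$ locally uniformly off $\sfE$. Since $\cM(z)\sim1/z$ at infinity, $\cM$ does not vanish identically in $\Omega$.

\begin{lemma}\label{lem:root}
\textup{(a)} Locally uniformly on $\{z\in\Omega\cap\C:\cM(z)\ne0\}$,
\[
\tfrac1n\log|P_n|\to g,\qquad \tfrac1n\log|\cR_n|\to-g .
\]
\textup{(b)} The functions $\frac1n\log|P_n|$ are locally bounded above in $\C$. Each of their subharmonic $L^1_{\rm loc}$ limit points $u$ satisfies $u=g$ on $\overline\Omega\cap\C$ and $u\le0$ elsewhere.

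\noindent\textup{(c)} If $\sfK\subset\C$ is compact and $g=0$ on $\sfK\setminus\Omega$, then
\[
|P_n|\le e^{ng+o(n)}\ \text{ on }\sfK,\qquad
|\cR_n|\le \frac{e^{-ng+o(n)}}{\dist(\cdot,\sfE)}\ \text{ on }\sfK\setminus\sfE,
\]
with $o(n)$ uniform on $\sfK$.
\end{lemma}

\begin{proof}
The Fekete polynomials $Q_n$ of $\sfE$ satisfy $(|Q_n|/\max_\sfE|Q_n|)^{1/n}\to e^g$ locally uniformly in $\Omega\cap\C$, see \cite[Theorem 5.5.7]{ransford}. Use \eqref{eq:QR} with $Q=Q_n$ on the compact subset $\sfK\cap\{g\ge\varepsilon\}$ of $\Omega$, and with $Q=1$ on the rest of $\sfK$. Since $\varepsilon>0$ is arbitrary, this proves the second bound in (c).

Let $\Omega'$ be a domain containing $\infty$ whose closure lies in $\Omega$ and contains no finite zero of $\cM$. By \eqref{eq:PR}, the function $u_n=\frac1n\log|\cR_n|+\frac{n+1}{n}g$ is harmonic in $\Omega'$ for large $n$. The bound just proved and the maximum principle give $u_n\le o(1)$ there. On the other hand,
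\[
\log t_n\ge\int\log(w|T_n|)\,d\omega\ge\int\log w\,d\omega+n\log\Capa(\sfE),
\]
so $u_n(\infty)\ge-o(1)$ by \eqref{eq:szego}. Harnack's inequality gives $u_n\to0$. Together with \eqref{eq:PR}, this proves (a).

The local upper bound in (b) follows from (a) and the maximum principle on large disks. By (a), $u=g$ in $\Omega$. A domain is non-thin at each of its boundary points \cite[Theorem 3.8.3]{ransford}, so $u=g$ on $\partial\Omega$ as well. Now $g=0$ on $\partial\Omega$ outside a polar set, and the extended maximum principle \cite[Theorem 3.6.9]{ransford} gives $u\le0$ outside $\overline\Omega$. This proves (b). Since $g|_\sfK$ is continuous, the first bound in (c) follows from (b) and Hartogs' lemma.
\end{proof}

\subsection{Reflection in the arc}

Fix a chart, write $f^*(x)=\overline{f(\bar x)}$, and put
\begin{equation}\label{eq:FRM}
F_n=h\cdot(P_n\circ\gamma),\qquad R_n=\frac{\gamma'}{h}\cdot(\cR_n\circ\gamma),\qquad
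M_n=F_nR_n=\gamma'\cdot(\cM_n\circ\gamma).
\end{equation}
Let $M=\gamma'\cdot(\cM\circ\gamma)$. The functions $R_n$ and $M_n$ have the same poles. These are real and simple, the residues of $M_n$ are positive, and $|F_n|=1$ at each pole. By \eqref{eq:trivial}, we have $|R_n|+|M_n|\le K/|\Im x|$ on compact subsets of $\D$.

For holomorphic functions such a singular bound improves itself. Indeed, $|r^2-x^2|=2r|\Im x|$ when $|x|=r$. So if $f$ is holomorphic in $\D$ and $r<1$, the maximum principle gives
\begin{equation}\label{eq:max}
|f|\le\frac{L}{|\Im x|^2}\ \text{ on }|x|=r
\quad\Longrightarrow\quad
|f|\le\frac{4L}{|r^2-x^2|^2}\ \text{ on }|x|<r .
\end{equation}

The central objects of the article are
\begin{equation}\label{eq:pell}
A_n=i(M_n-M_n^*),\qquad C_n=(1-F_nF_n^*)R_nR_n^*=R_nR_n^*-M_nM_n^* .
\end{equation}
Written as $F_nF_n^*+C_n/(R_nR_n^*)=1$, the second formula is an analogue of the Pell--Abel equation of the real theory \cite{sy93}. The next lemma shows that $C_n$, unlike $F_n$ and $R_n$, does not oscillate more and more as $n$ grows.

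\begin{lemma}\label{lem:pell}
The functions $A_n$ and $C_n$ are holomorphic in $\D$. On $(-1,1)$, $A_n$ is real and $C_n\ge0$. There are holomorphic functions $b_\pm$ on $\D$, non-negative on $(-1,1)$, such that
\[
A_n\to b_+-b_-,\qquad C_n\to b_+b_-
\]
locally uniformly in $\D$, and $M=\mp ib_\pm$ on $\D_\pm$. In the chart, $d\mu=(b_++b_-)\,dx/2\pi$. Finally $b_+\not\equiv0$, and $b_-\not\equiv0$ in the two-sided case.
\end{lemma}

\begin{proof}
The residues of $M_n$ are real, so the poles cancel in $A_n$. On $(-1,1)$ we have $1-F_nF_n^*=1-|F_n|^2\ge0$, with equality at the poles of $R_n$. These zeros are therefore at least double, and $C_n$ is holomorphic. The statements about signs are clear from \eqref{eq:pell}. The last expression in \eqref{eq:pell} is $O(|\Im x|^{-2})$, uniformly in $n$, and so is $A_n$. By \eqref{eq:max}, both sequences are locally bounded.

Define $b_+=iM$ and $b_-=iM^*$ on $\D_+$. There $R_n\to0$ by Lemma \ref{lem:root}(c), while $R_n^*$ is locally bounded. Hence $A_n\to b_+-b_-$ and $C_n\to b_+b_-$ on $\D_+$. By Vitali's theorem, $A_n\to A$ and $C_n\to C$ in all of $\D$, for some holomorphic $A$ and $C$.

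The function $A^2+4C$ equals $(b_++b_-)^2$ on $\D_+$ and is non-negative on $(-1,1)$. By symmetry, either it vanishes identically or all its zeros in $\D$ have even order. Thus $b_++b_-$ extends holomorphically to $\D$, with real values on $(-1,1)$. The same is then true of $b_+$ and $b_-$. Reflecting the relation $M^*=-ib_-$ gives $M=ib_-$ on $\D_-$.

Locally, $M$ differs by a holomorphic function from the Cauchy transform of the pull-back of $\mu$. The Stieltjes inversion formula therefore gives $d\mu=(b_++b_-)\,dx/2\pi$. Both the sum and the product of $b_+$ and $b_-$ are now non-negative on $(-1,1)$, so $b_\pm\ge0$. The last assertion holds because $\cM\not\equiv0$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waves}]
Let $Z$ be the set of real zeros of $b_+b_-$ if $b_-\not\equiv0$, and of $b_+$ otherwise. Given $x_0\notin Z$, choose a closed disk centred at $x_0$ on which $b_+$ and $b_++b_-$ are zero free, and on which $b_-$ is zero free unless $b_-\equiv0$. We work in its interior $D$, which we shrink when necessary.

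For large $n$, let $\beta_n$ be the square root of $A_n^2+4C_n$ which converges to $b_++b_-$, and put $b_n^\pm=(\beta_n\pm A_n)/2$. Then
\[
b_n^+-b_n^-=A_n,\qquad b_n^+b_n^-=C_n,\qquad b_n^\pm\to b_\pm,
\]
and $b_n^\pm\ge0$ on $D\cap\R$. Define
\begin{equation}\label{eq:UV}
p_n=\frac{b_n^+}{\beta_n},\quad q_n=\frac{b_n^-}{\beta_n},\quad
U_n=F_n-\frac{ib_n^-}{R_n},\quad V_n=F_n+\frac{ib_n^+}{R_n}.
\end{equation}
The identity \eqref{eq:waves} and the convergence of $p_n$ and $q_n$ are immediate. By \eqref{eq:pell},
\begin{align*}
(U_nR_n)(U_nR_n)^*&=(M_n-ib_n^-)(M_n^*+ib_n^-)\\
&=M_nM_n^*+b_n^-(A_n+b_n^-)=M_nM_n^*+C_n=R_nR_n^* .
\end{align*}
Since $M_n^*=M_n+iA_n$, we also have $(U_nR_n)^*=M_n+ib_n^+=V_nR_n$. Consequently
\begin{equation}\label{eq:unimodular}
U_nU_n^*=V_nV_n^*=1,\qquad (U_nR_n)(V_nR_n)=R_nR_n^* .
\end{equation}

Next observe that
\[
\frac{b_n^-}{R_n}=\frac{(1-F_nF_n^*)R_n^*}{b_n^+}.
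\]
The right-hand side is holomorphic. It is bounded by $e^{Kn}$, by Lemma \ref{lem:root}(b) and \eqref{eq:max}. Hence $U_n$ is holomorphic and $|U_n|\le e^{Kn}$. Since $U_nU_n^*=1$, the functions $\frac1n\log|U_n|$ are harmonic and uniformly bounded in $D$. On $D\cap\D_+$,
\begin{equation}\label{eq:UR}
U_nR_n=M_n-ib_n^-\to-i(b_++b_-)\neq0 .
\end{equation}
Lemma \ref{lem:root}(a) now gives $\frac1n\log|U_n|\to\Im\vartheta_+$ on $D\cap\D_+$, and therefore on $D$. Differentiating, we find that $U_n'/(nU_n)\to-i\vartheta_+'$.

If $b_-\equiv0$ we are in case (ii). Otherwise the same argument shows that $V_n$ is holomorphic and that $\frac1n\log|V_n|$ is harmonic and uniformly bounded. On $D\cap\D_-$, both $V_nR_n=(U_nR_n)^*$ and $F_nR_n$ have zero free limits. So at each point there,
\[
\log|V_n|=-\log|R_n|+O(1)=\log|F_n|+O(1).
\]
The two bounds of Lemma \ref{lem:root}(c) give $\frac1n\log|V_n|\to g\circ\gamma=-\Im\vartheta_-$ on $D\cap\D_-$. Case (i) follows as before.
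\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
In case (i), the equality $|F_n(x_n)|=1$ forces $U_n(x_n)=V_n(x_n)=F_n(x_n)$. It remains to integrate the logarithmic derivatives of $U_n$ and $V_n$ from $x_n$ to $x_n+\xi/n$.

In case (ii), the function $q_nV_n=F_n-p_nU_n$ is holomorphic and bounded by $e^{Kn}$ in $D$, and it tends to zero uniformly on $D\cap\R$. The two-constants theorem in each half of $D$ gives $|q_nV_n|\le o(1)e^{Kn|\Im x|}$ near $x_0$. So only the term $p_nU_n$ contributes to the limit.
\end{proof}

\section{The extremal points}\label{sec:extremal}

In a chart, the extremal points are the real zeros of $f_n=1-F_nF_n^*$. The identity $C_n=f_nR_nR_n^*$ shows that $f_n$ has few other zeros.

\begin{lemma}\label{lem:density}
Suppose that $\frac1n\log|F_n|\to g\circ\gamma$ and $\frac1n\log|R_n|\to-g\circ\gamma$ in area measure on $\D$. Then $\#(X_n\cap J)/n\to\omega(J)$ for every compact arc $J\subset\gamma((-1,1))$.
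\end{lemma}

\begin{proof}
The function $\tilde g(x)=g(\gamma(x))+g(\gamma(\bar x))$ is positive off the real axis. Hence $\frac1n\log|f_n|\to\tilde g$ and $\frac1n\log|C_n|\to0$ in measure. These functions are subharmonic and locally bounded above, so they converge in $L^1_{\rm loc}$. Let $\nu(f)$ denote the zero counting measure of $f$. Taking Laplacians, we obtain $\nu(f_n)/n\to2\omega$ and $\nu(C_n)/n\to0$ in the chart.

Let $\chi_n$ be the counting measure of the extremal points. Each of them is at least a double zero of $f_n$, while $R_nR_n^*$ has only double poles, all at extremal points. Thus $2\chi_n\le\nu(f_n)\le2\chi_n+\nu(C_n)$. Since $\omega$ has no atoms, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternation}]
By subdividing $J$, we may assume that it lies in one chart. Part (b) follows from Lemmas \ref{lem:root}(a) and \ref{lem:density}.

For (a), choose $x_1,x_2\notin Z$ with $\gamma^{-1}(J)\subset(x_1,x_2)$. Write $y=\Im x$ and consider the rectangle
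\[
\Pi=\{x:\ x_1<\Re x<x_2,\ 0<y<\eta\}.
\]
We take $\eta$ so small that $b_+b_-$ has no non-real zeros in $\overline\Pi$, that $\Re(\vartheta_+'+\vartheta_-')>0$ on $\overline\Pi$, and that the vertical sides lie in disks given by Theorem \ref{thm:waves}. A non-real zero of $f_n$ is a zero of $C_n$, and $C_n\to b_+b_-\not\equiv0$. By Hurwitz's theorem there is an $N$ such that $f_n$ has at most $N$ zeros in $\Pi$ for large $n$. If $Z=\emptyset$, we may take $N=0$.

Put $\Lambda_n=f_n'/f_n$, so that $\Im\Lambda_n=-\partial_y\log|f_n|$. We claim that, for large $n$,
\begin{equation}\label{eq:sides}
\Im\Lambda_n<0\quad\text{on }\partial\Pi\setminus\R .
\end{equation}
Near the top side, Lemma \ref{lem:root}(a) shows that the harmonic functions $\frac1n\log|f_n|$ converge to $\Im(\vartheta_++\vartheta_-)$. The $y$-derivative of this limit is positive, so \eqref{eq:sides} holds there.

Near a vertical side, write $V_n/U_n=e^{i\Theta_n}$, where $\Theta_n=u+iv$ is real on the real axis and $\Theta_n'/n\to\vartheta_+'+\vartheta_-'$. By \eqref{eq:waves} and \eqref{eq:unimodular},
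\[
f_n=4p_nq_n\sin^2(\Theta_n/2),\qquad |f_n|=2|p_nq_n|(\cosh v-\cos u).
\]
On the side we have $v_y\ge cn$, $v\ge cny$ and $|u_y|=|\Im\Theta_n'|\le Kny$. The function $\log|p_nq_n|$ is even in $y$ and has bounded derivatives. For large $n$ it follows that
\[
\partial_y\log|f_n|\ge\frac{cn\sinh v-Kny}{\cosh v-\cos u}-Ky
\ge\frac{cn}{2}\tanh\frac{cny}{2}-Ky>0 .
\]
This proves \eqref{eq:sides}.

On the real axis, $\Lambda_n$ is real or infinite. Thus $\Lambda_n(\partial\Pi)$ does not meet the positive imaginary axis, and the number of solutions of $\Lambda_n=i\tau$ in $\Pi$ is the same for all $\tau>0$. We estimate this number in two ways.

The poles of $\Lambda_n$ are simple and have positive residues. For large $\tau$, every solution in $\Pi$ is close to a pole, and there is exactly one solution near each pole. The solution near a real pole lies in the lower half-plane. So there are at most $N$ solutions in $\Pi$.

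On the other hand, a local maximum $a\in(x_1,x_2)$ of $|F_n|$ which is not extremal is a positive local minimum of $f_n$. There $\Lambda_n(x)\sim\alpha(x-a)^k$ with $\alpha>0$ and $k$ odd. For small $\tau$ this gives a solution in $\Pi$ close to $a$, with $\arg(x-a)$ close to $\pi/2k$. Hence there are at most $N$ such points $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\gamma([-1,1])$ be one of the arcs, and let $h$ be the holomorphic extension of $w\circ\gamma$. Define $F_n,R_n,M_n,A_n,C_n$ by \eqref{eq:FRM} and \eqref{eq:pell} inside a thin ellipse with foci $\pm1$. The function $(1-x^2)f_n$ vanishes to order at least two at every extremal point, endpoints included. Therefore $A_n$ and
\begin{equation}\label{eq:Chat}
\widehat C_n=(1-x^2)C_n=(1-x^2)f_nR_nR_n^*
\end{equation}
are holomorphic. Off $[-1,1]$ they converge to $A=i(M-M^*)$ and $\widehat C=-(1-x^2)MM^*$. By the maximum principle, they converge in the whole ellipse.

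Put $x=\cos\theta$, so that a thin strip below the real axis covers the ellipse slit along $[-1,1]$. In this strip define
\[
b(\theta)=i\sin\theta\,M(\cos\theta),\qquad
\tilde b(\theta)=i\sin\theta\,M^*(\cos\theta)=\overline{b(-\bar\theta)} .
\]
Then $b-\tilde b=A(\cos\theta)\sin\theta$ and $b\tilde b=\widehat C(\cos\theta)$. For real $\theta$ the first right-hand side is real and the second is non-negative. The square root argument in Lemma \ref{lem:pell} shows that $b$ extends holomorphically across $\R$ with real values. It follows that
\begin{equation}\label{eq:bb}
\widehat C(\cos\theta)=b(\theta)b(-\theta),\qquad \cM\,dz=ib\,d\theta .
\end{equation}

The differential $-i\cM\,dz$ is thus analytic and real along the $\ell$ boundary circles of $\Omega$. It extends by reflection to the double of $\Omega$, which is a compact surface of genus $\ell-1$. There it has two simple poles, and hence $2\ell-2$ zeros. Let $k$ be the number of zeros of $\cM$ in $\Omega\cap\C$, and let $k'$ be the total number of zeros of the $\ell$ functions $b$ on $\R/2\pi\mathbb Z$, both with multiplicity. Then
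\[
2k+k'=2\ell-2 .
\]
By \eqref{eq:bb}, the functions $\widehat C$ have altogether $k'$ zeros on $[-1,1]$.

Make the closed ellipses so thin that $M$ has no zeros in them off $[-1,1]$. For large $n$, the functions $\widehat C_n$ have altogether $k'$ zeros in the ellipses. By \eqref{eq:PR}, $\cR_n$ has at most $k$ finite zeros outside their images. Let $a$ be the number of zeros of $\cR_n$ inside these images, and let $m$ be the number of its poles. Since $\cR_n$ is rational and vanishes to order $n+1$ at infinity,
\[
n+1\le m\le n+1+k+a .
\]
Counting zeros and poles in \eqref{eq:Chat} gives $k'\ge2\,\#X_n+2(a-m)$. All poles of $\cR_n$ lie in $X_n$, so
\[
n+1\le m\le\#X_n\le m-a+\frac{k'}2\le n+1+k+\frac{k'}{2}=n+\ell .\qedhere
\]
\end{proof}

\section{Connected sets and vanishing weights}\label{sec:connected}

\subsection{Graphs and arcs}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
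Let $\Psi=\Phi^{-1}$ and $k(u)=u\Psi'(u)\cM(\Psi(u))$, so that $k(\infty)=1$. Since $\partial\Omega=\sfE$ is a graph, $\Psi$ extends continuously to $\T$, and every point of $\sfE$ has finitely many preimages \cite[Theorem 2.1 and Proposition 2.5]{pommerenke}.

In a chart, $\Phi\circ\gamma$ is a constant multiple of $e^{-i\vartheta_+}$ on $\D_+$. Hence $k\circ\Phi\circ\gamma=b_+/\vartheta_+'$ there. In the two-sided case, likewise, $k\circ\Phi\circ\gamma=b_-/\vartheta_-'$ on $\D_-$. By Lemma \ref{lem:pell}, $k$ has continuous non-negative boundary values on $\T$ outside a finite set. It therefore extends by reflection to the sphere minus this set.

Koebe's theorem and \eqref{eq:trivial} give $|k(u)|\le K/\dist(u,\T)$ near $\T$. At a singular point, choose a M\"{o}bius coordinate $x$ which sends this point to $0$ and $\T$ to the real line. Write $k=\sum a_jx^j$. Since $|k|\le K/|\Im x|$, we have $(x^2-r^2)k=O(r)$ on $|x|=r$. Hence, for $j\ge0$,
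\[
a_{-j-2}-r^2a_{-j}=\frac1{2\pi i}\int_{|x|=r}(x^2-r^2)\,k\,x^{j-1}\,dx=O(r^{j+1}).
\]
Letting $r\to0$, we see that the singularity is at most a simple pole. A simple pole is impossible because $k\ge0$ on both sides of it. By Liouville's theorem, $k\equiv1$.

Thus $b_+=\vartheta_+'$ in every chart, and $b_-=\vartheta_-'$ in every two-sided chart. In a one-sided chart $b_-\ge0=\vartheta_-'$. So $\mu\ge\omega$ on the set of analytic points, which has full equilibrium measure. Both are probability measures, so $\mu=\omega$ and $b_\pm=\vartheta_\pm'$ in every chart. The limit $\mu$ does not depend on the subsequence, and hence $\mu_n\to\omega$ along the full sequence. The assertions now follow from the proofs of Theorems \ref{thm:waves} and \ref{thm:alternation}.
\end{proof}

For a single arc, Liouville's theorem can be applied to each $n$ separately, in the following quantitative form.

\begin{lemma}\label{lem:liouville}
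Let $r>1$, and let $f$ be holomorphic on $1/r\le|u|\le r$ and real on $\T$. Suppose that $|f-H|\le\varepsilon$ on $|u|=r$, where $H$ is holomorphic on $r\le|u|\le\infty$. Then $f=H(\infty)+O(\varepsilon)$ on compact subsets of $1/r<|u|<r$, with constants independent of $f$ and $H$.
\end{lemma}

\begin{proof}
The Laurent coefficients of $f$ satisfy $|a_0-H(\infty)|\le\varepsilon$ and $|a_{-j}|=|a_j|\le\varepsilon r^{-j}$ for $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
We keep the notation from the proof of Theorem \ref{thm:count}, and regard functions of $x$ as functions of $\theta$. Write $u=\Phi(\gamma(\cos\theta))=e^{i\phi(\theta)}$ for $\Im\theta<0$. By reflection, $\phi$ is holomorphic near $\R$, with $\phi'>0$ on $\R$. So $2\pi$-periodic functions near $\R$ are functions of $u$ near $\T$. The proof of Theorem \ref{thm:graph} gives $\cM=\Phi'/\Phi$, that is, $b=\phi'$.

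Repeat the construction \eqref{eq:UV} in a thin strip around $\R$, with $R_n,M_n,A_n,C_n$ replaced by
\[
\widehat R_n=R_n\sin\theta,\quad M_n\sin\theta,\quad A_n\sin\theta,\quad\widehat C_n .
\]
The function $\beta_n$ is even and converges to $\phi'(\theta)+\phi'(-\theta)$, while $A_n\sin\theta$ and $\widehat R_n$ are odd. Hence $b_n^-(\theta)=b_n^+(-\theta)$ and $V_n(\theta)=U_n(-\theta)$, so that
\begin{equation}\label{eq:global}
F_n=p_n(\theta)U_n(\theta)+p_n(-\theta)U_n(-\theta).
\end{equation}
The product $f_n\widehat R_n^*$ is holomorphic, also at $\theta=0$ and $\theta=\pi$. As before, $U_n$ is therefore holomorphic, zero free, and unimodular on $\R$.

Fix a circle $|u|=r>1$ within the strip. On it $\widehat R_n\widehat R_n^*$ is exponentially small, while $U_n\widehat R_n$ is bounded away from zero by \eqref{eq:UR}. By \eqref{eq:unimodular}, both
\begin{equation}\label{eq:small}
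V_n\widehat R_n=M_n\sin\theta+ib_n^+\qquad\text{and}\qquad V_n/U_n
\end{equation}
are exponentially small on this circle. In particular, $b_n^+/\phi'$ is exponentially close there to $iM_n\sin\theta/\phi'=\cM_n\Phi/\Phi'$. The last function is holomorphic in $\Omega$ and equals $1$ at infinity. By Lemma \ref{lem:liouville}, $b_n^+=\phi'+O(e^{-cn})$ near $\R$. After decreasing $r$, we obtain on $1/r\le|u|\le r$ that
\[
p_n=p+O(e^{-cn}),\qquad p(\theta)=\frac{\phi'(\theta)}{\phi'(\theta)+\phi'(-\theta)} .
\]

The boundary modulus of $G$ is $p/h$, which is positive and real analytic. So $G$ continues across $\T$ without zeros. For $r$ close to $1$, the function $H_n=pU_n/(hG\,u^n)$ is holomorphic and zero free on the annulus, and unimodular on $\T$. By \eqref{eq:global} and \eqref{eq:small},
\[
H_n=\frac{P_n}{G\Phi^n}\,\bigl(1+O(e^{-cn})\bigr)\quad\text{on }|u|=r .
\]
Since $P_n\cR_n=\cM_n\to\Phi'/\Phi$, the function $P_n/(G\Phi^n)$ is zero free on $r\le|u|\le\infty$ for large $n$. It has a logarithm there whose value at infinity is the real number
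\[
a_n=\log\frac{\Capa(\sfE)^n}{t_nG(\infty)} .
\]
In particular $\log H_n$ is single-valued. Lemma \ref{lem:liouville}, applied to the matching branch of $i\log H_n$, gives $\log H_n=a_n+O(e^{-cn})$ on $\T$. The left-hand side is purely imaginary. Hence $a_n$ and $H_n-1$ are exponentially small. The first fact is the formula for $t_n$. The second, inserted in \eqref{eq:global}, is the formula for $P_n$.
\end{proof}

\subsection{A weight with a zero}

At a zero of the weight, $C_n$ is no longer holomorphic. We replace it by a third function, whose poles cancel because extremal points are critical points.

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $\Omega_0$ be the interior of the curve. We claim that
\begin{equation}\label{eq:inside}
\tfrac1n\log|P_n|\to0\quad\text{and}\quad\tfrac1n\log|\cR_n|\to0\quad\text{in }L^1_{\rm loc}(\Omega_0).
\end{equation}
Granting this, Lemma \ref{lem:root}(b) gives $\frac1n\log|P_n|\to g$ in $L^1_{\rm loc}(\C)$. Taking Laplacians proves the statement about zeros. The statement about extremal points follows from Lemmas \ref{lem:root}(a) and \ref{lem:density}.

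Suppose that \eqref{eq:inside} fails. Both sequences are subharmonic in $\Omega_0$ and are at most $o(1)$ on compact subsets. By the compactness theorem and the maximum principle, we may pass to a subsequence along which $P_n$ or $\cR_n$ is exponentially small on each compact subset of $\Omega_0$. In either case, so are $\cM_n=P_n\cR_n$ and $P_n'\cR_n$. In particular the logarithmic potential of $\mu$ is constant in $\Omega_0$. By non-thinness it is constant on $\sfE$, and hence $\mu=\omega$.

Choose $\gamma$ and $h$ as for a chart, except that $\gamma(0)=z_0$ and $w\circ\gamma=|x|^s|h|$. By rescaling, we may assume that these properties hold in a neighbourhood of $\overline\D$ on which $\vartheta_+'\ne0$. Define $F_n,R_n,M_n,A_n$ as before. The function $A_n$ does not involve the weight, so it is still holomorphic and locally bounded. Since $\mu=\omega$, it converges to $\vartheta_+'$.

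Each pole of $R_n$ is a non-zero real point at which $|x|^s|F_n|$ is maximal. At such a point $\Re(s+xF_n'/F_n)=0$. Therefore
\[
S_n=(sF_n+xF_n')R_n=(s+xF_n'/F_n)M_n
\]
has purely imaginary residues, and $B_n=S_n+S_n^*$ is holomorphic. Lemma \ref{lem:root}(c) and Cauchy's estimate give $|S_n|\le e^{o(n)}/|\Im x|$. By \eqref{eq:max}, $|B_n|\le e^{o(n)}$ on compact subsets of $\D$. On compact subsets of $\D_+$ both $S_n^*$ and $M_n^*$ are exponentially small, so there
\begin{equation}\label{eq:ode}
s+x\frac{F_n'}{F_n}=\frac{S_n}{M_n}=i\frac{B_n}{A_n}+O(e^{-cn}).
\end{equation}
Write $B_n/A_n=\kappa_n+x\lambda_n'$, where $\kappa_n\in\R$ and $\lambda_n$ is holomorphic in $\D$ and real on $(-1,1)$. The function
\[
v_n=\log\bigl|x^sF_ne^{-i\lambda_n}\bigr|
\]
is subharmonic in $\D$, and $v_n\le0$ on $(-1,1)$. Integrating \eqref{eq:ode}, we find constants $d_n$ such that
\begin{equation}\label{eq:flat}
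v_n+\kappa_n\arg x=d_n+O(e^{-cn})
\end{equation}
on compact subsets of $\D_+$.

We next extend \eqref{eq:flat} down to the points $x_0=\pm1/2$. These correspond to analytic points, with $x^sh$ in place of $h$, where $b_+=\vartheta_+'$ and $b_-=0$. So $x^sF_n=p_nU_n+q_nV_n$ on a disk $D$ centred at $x_0$. The last expression in \eqref{eq:pell} shows that the corresponding $C_n$, and with it $q_n$, is exponentially small on compact subsets of $D\cap\D_+$. Since $q_n$ is bounded, the two-constants theorem makes it exponentially small on compact subsets of $D$.

The holomorphic function $x^sF_n/U_n-1$ is bounded by $e^{Kn}$ in $D$ and by $2q_n$ on $D\cap\R$. By the two-constants theorem again, it is exponentially small on a smaller disk centred at $x_0$. Combining this with \eqref{eq:ode}, we see that the holomorphic function
\[
xU_n'/U_n-iB_n/A_n
\]
is exponentially small on an open subset of $D$. It is bounded by $e^{o(n)}$, so it is exponentially small near $x_0$ as well. Integrating it shows that \eqref{eq:flat} holds up to the real axis near $x_0$. Since $|U_n(x_0)|=1$, we also get $v_n(x_0)=O(e^{-cn})$.

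Evaluating \eqref{eq:flat} at $\pm1/2$, we conclude that $d_n$ and $\kappa_n$ are exponentially small. Hence $v_n=O(e^{-cn})$ on the closed upper half of the circle $|x|=1/2$, and at the point $i/4$.

On the other hand, $|F_n|\le e^{o(n)}$ on $[-1/2,1/2]$ by Lemma \ref{lem:root}(c). Since $s>0$, there are numbers $\delta_n=e^{-o(n)}$ such that $v_n\le-1$ on $[-\delta_n,\delta_n]$. Seen from $i/4$, this interval has harmonic measure at least $c\delta_n$ in the upper half of the disk $|x|<1/2$. By subharmonicity,
\[
v_n(i/4)\le-c\delta_n+O(e^{-cn}).
\]
This contradicts $v_n(i/4)=O(e^{-cn})$, and \eqref{eq:inside} follows.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our results give properties which the minimiser must have. Unlike the real alternation theorem, they do not characterise it. For general sets we have not determined how the function $p$ and the set $Z$ in Theorem \ref{thm:waves} depend on the subsequence. By Lemma \ref{lem:pell}, this amounts to describing the limit points of the measures $\mu_n$. The lemma shows that the differential $\cM\,dz$ of any such limit is purely imaginary along analytic arcs. On the real line this is the reflectionless property familiar from the spectral theory of Jacobi matrices.

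Analyticity enters through the reflection $f\mapsto f^*$. For a smooth arc there is an approximate reflection, and we expect $A_n$ and $C_n$ to remain equicontinuous. This suggests the following statement, which we have not proved.

\begin{conjecture}
Theorem \ref{thm:count} holds for disjoint Jordan arcs of class $C^\infty$ and positive weights of class $C^\infty$.
\end{conjecture}

\end{document}
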